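\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{When Is Self-Insurance Efficient?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cole and Kocherlakota (2001) showed that when income and storage are both hidden,
efficient risk sharing reduces to trade in a risk-free bond. Their income shocks
are independent over time. We determine when the conclusion holds for persistent
income. Under nonincreasing absolute risk aversion and monotone likelihood
ratios, self-insurance is efficient for every initial wealth and every initial
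income distribution if and only if saving is nondecreasing in current income. The
horizon is infinite, mechanisms may be random, and the borrowing limit may bind.
Economies with two income states and an interest rate below the rate of time
preference are efficient at all stationary wealth levels. With constant relative
risk aversion and a linear autoregression for income, the condition holds exactly
when the autoregressive coefficient is at most the growth factor of consumption
under certainty.
\end{abstract}

\section{Introduction}

Much of quantitative macroeconomics rests on a model in which households face
income risk and can trade only a risk-free bond \citep{bewley,huggett,aiyagari}.
The missing insurance markets are assumed away. This matters for policy. If a
better arrangement is feasible, then the model credits public programs with gains
that private contracts could have delivered.

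The standard defense of the model is due to \citet{ck}. Suppose that a household
can hide its income and can store goods in secret, although it cannot borrow in
secret. They show that the efficient allocation is then the one that households
reach by trading the bond. Their theorem assumes that income is independent over
time. In applications, income is highly persistent.

Persistence gives a planner two new ways to screen. First, high income is good
news about the future, so a fortunate household may wish to borrow rather than
save. Hidden storage is then of no use to it. Second, households with different
incomes have different beliefs, so they value the same continuation contract
differently. Either effect could make insurance possible.

In this paper, we show that under standard monotonicity assumptions only the first
effect can overturn the result. Whether it does can be read from the savings
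policy of the bond economy.

\paragraph{Main Results} Let $g(a,y)$ be the wealth that a self-insuring agent
carries into the next period when his wealth is $a$ and his income is $y$. We
assume nonincreasing absolute risk aversion, as \citet{ck} do, and we let income
be a Markov process with monotone likelihood ratios. Our main result is that
self-insurance is efficient at every initial condition if and only if $g$ is
nondecreasing in $y$ (Proposition~\ref{p:main}). In words, an extra dollar of
income, together with the news that it brings, must raise current consumption by
at most a dollar. The efficient allocation is then unique. Independent shocks
always satisfy the condition. When it fails, there is an initial condition at
which a small subsidy to saving raises welfare.

We then turn to conditions on primitives. Let $\beta$ be the discount factor and
$R$ the gross return. With two income states and $\beta R<1$, self-insurance is
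efficient on an interval of wealth levels that carries every stationary
distribution, however persistent income is (Proposition~\ref{p:two}). With
relative risk aversion $\gamma$ and a linear autoregression with multiplicative
shocks and coefficient $\rho$, it is efficient at every initial condition if and
only if
\[
 \rho\le(\beta R)^{1/\gamma}
\]
(Proposition~\ref{p:linear}). For a Gaussian autoregression in logarithms, any
positive persistence produces initial conditions at which it is inefficient
(Proposition~\ref{p:log}).

The proof of sufficiency does not solve the planner's problem. We measure what an
arbitrary mechanism gives the agent, over and above self-insurance, in units of
current consumption. We show that this gain must increase with income, which is
the opposite of what insurance requires. The key is a particular deviation. A
high-income agent underreports and stores the difference. In later periods he
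garbles his reports so that their distribution, weighted by his own marginal
utility, matches that of the type he imitates.

\paragraph{Related Literature} The closest paper is \citet{ck}. They obtain their
result for independent shocks when the return on storage is high or the worst
income is sufficiently bad. The role of nonincreasing absolute risk aversion, and
the deviation of underreporting and storing, come from their analysis. To our
knowledge, no general characterization was available for persistent income.

If the agent can also borrow secretly, he maximizes the present value of his
transfers, and insurance fails for a simpler reason \citep{allen}. Under constant
absolute risk aversion, hidden wealth rescales continuation utility in the same
way under every contract \citep{fhm,he}. Inequality \eqref{e:niara} below serves
as a one-sided substitute for that property. \citet{bks} study self-insurance
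contracts for persistent income with constant absolute risk aversion. When
consumption can be controlled, efficient contracts generally differ from
self-insurance \citep{tw,fp}. They can also do so when storage earns less than
the planner's return \citep{dt}, or when income is observed and effort is hidden
\citep{ap}.

The necessity part of our result applies a familiar principle: one should
subsidize a good that is bought by people with high marginal utility
\citep{diamond,saez}. \citet{ck98} depart from independent shocks and find that
borrowing constraints can be efficient. \citet{gt} show that the sign of the
optimal distortion to saving under hidden trades depends on the shock process. We
hold the return $R$ fixed, so the price effects studied there and in \citet{dhkr}
are absent.

Comparing types through a coupling of their future shocks is standard in dynamic
mechanism design \citep{es,pst}. Our coupling is taken under weighted
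probabilities that depend on the solution of the savings problem. Ordering them
uses the link between risk aversion and log-supermodularity developed by
\citet{jewitt} and \citet{athey}.

\paragraph{Outline} Section~\ref{s:model} describes the model and
Section~\ref{s:si} the self-insurance benchmark. Section~\ref{s:eff} gives the
characterization. Sections~\ref{s:two} and~\ref{s:crra} apply it, and
Section~\ref{s:conc} concludes. The Appendix contains the proofs.

\section{Model}\label{s:model}

A planner (she) insures an agent (he) at dates $t=0,1,2,\dots$. Equivalently, she
insures a continuum of agents with independent incomes. She can borrow and lend at
the gross return $R>1$. The agent can store goods at the same return.

\paragraph{Income} Income $y_t$ is a Markov process on a Borel set
$Y\subseteq[0,\infty)$. It has a transition density $f(z\mid y)>0$ with respect to
a $\sigma$-finite measure $\nu$, so $Y$ may be finite or a continuum. We include
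$0$ in $Y$ only if $\nu(\{0\})>0$. We assume \emph{monotone likelihood ratios}: for
$y'\ge y$, the ratio $f(z\mid y')/f(z\mid y)$ is nondecreasing in $z$. We also
assume that human wealth is finite:
\[
 H(y):=\E\Big[\sum_{t\ge0}R^{-t}y_t\,\Big|\,y_0=y\Big]<\infty .
\]
Inside $\E[\,\cdot\mid y]$, the letter $z$ denotes next period's income.

\paragraph{Payoffs} The agent maximizes $\E\sum_t\beta^tu(c_t)$, where
$\beta\in(0,1)$. The function $u$ is strictly concave and continuously
differentiable on $(0,\infty)$, with $u'(0+)=\infty$ and $u'(\infty)=0$. We set
$u(0):=u(0+)$, which may be $-\infty$. To keep values finite, we assume
$\sum_t\beta^tu(R^t)<\infty$.

Absolute risk aversion is nonincreasing, that is, $\log u'$ is convex. Integrating
the ratio $u'(x+r)/u'(x)$ over $r$ then gives the comparison of \citet{pratt}:
\begin{equation}\label{e:niara}
 \frac{u(x'+d)-u(x')}{u'(x')}\ \ge\ \frac{u(x+d)-u(x)}{u'(x)}
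 \qquad\text{for } x'\ge x>0,\ d\ge-x .
\end{equation}

\paragraph{Contracting} The planner observes neither income nor storage. She knows
the initial wealth $a_0\ge0$ and the distribution $\pi$ of $y_0$. An
\emph{allocation} specifies consumption $c_t(h^t,\omega)\ge0$ as a function of the
reported history $h^t=(y_0,\dots,y_t)$ and of a lottery outcome $\omega$ that is
independent of income. Initial reports range over a Borel set that carries $\pi$.
We consider allocations for which expected discounted $|u(c_t)|$ is finite after
every history. An allocation is \emph{feasible} if
\begin{equation}\label{e:feas}
 \E\sum_{t\ge0}R^{-t}c_t\le a_0+\int H\,d\pi .
\end{equation}

It is without loss of generality to let the planner do all storage on the
equilibrium path. An agent who reports $\hat h^t$, enters date $t$ with a hidden
stock $s_t$, and carries $s_{t+1}\ge0$ into the next date consumes
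\begin{equation}\label{e:dev}
 c_t(\hat h^t,\omega)+y_t-\hat y_t+s_t-s_{t+1}/R\ \ge0 .
\end{equation}
At the end of any period he may also leave. He then keeps his income and his hidden
stock, and there are no further transfers.

The option to leave supplies the borrowing limit of the bond economy. If $0\in Y$,
the option is redundant, because reporting zero forever already secures
nonnegative transfers. The limit is then the natural one. A positive limit, no
looser than the natural one, is reduced to zero in the usual way, by adding it to
wealth and subtracting its annuity value from income \citep{aiyagari}.

\begin{definition}
An allocation is \emph{incentive compatible} if, after every truthful history with
no hidden stock, no strategy of reporting, storing, and leaving is better than
reporting truthfully, storing nothing, and staying. It is \emph{efficient} if it
maximizes ex ante utility among feasible, incentive-compatible allocations.
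\end{definition}

Strategies may be randomized, but they do not depend on $\omega$. Letting the agent
observe the lottery would add constraints. Our results would not change, because
the mechanisms that we construct are deterministic.

\section{Self-Insurance}\label{s:si}

Suppose that the planner hands over $a_0$ and does nothing else. A \emph{state} is
a pair $(a,y)$ with $a\ge0$, $y\in Y$, and $a+y>0$. The agent's value satisfies
\begin{equation}\label{e:bell}
 V(a,y)=\max_{0\le b\le R(a+y)}\big\{u(a+y-b/R)+\beta W(b,y)\big\},
 \qquad W(b,y):=\E[V(b,z)\mid y].
\end{equation}
Let $g(a,y)$ be the maximizer and $C(a,y):=a+y-g(a,y)/R$ the consumption policy.
Define
\[
 \mu(a,y):=u'(C(a,y)),\qquad w(b,y):=\E[\mu(b,z)\mid y],\qquad
 m(a,y):=\frac{\beta R\,w(g(a,y),y)}{\mu(a,y)} .
\]
Then $V_a=\mu$ and $W_b=w$. The Euler equation says that
\begin{equation}\label{e:euler}
 0<m(a,y)\le1,\qquad\text{with $m(a,y)=1$ if $g(a,y)>0$.}
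\end{equation}
A low value of $m$ means that the borrowing limit is tight.

An \emph{initial condition} is a pair $(a_0,\pi)$ such that $a_0+y_0>0$ for all
initial incomes and both $H$ and $V(a_0,\cdot)$ are $\pi$-integrable. The
\emph{self-insurance allocation} is $c_t^*:=C(a_t,y_t)$, where
$a_{t+1}=g(a_t,y_t)$. It is feasible. It is also incentive compatible, since any
deviation yields consumption that the agent could have financed on his own.

\begin{lemma}\label{l:si}
The savings problem has the following properties.
\begin{enumerate}
\item The functions $C$, $g$, and $m$ are nondecreasing in $a$, and $C$ and $g$
 are continuous in $a$.
\item Consumption $C$ is strictly increasing in $y$. If $a>0$, then
 $\inf_yC(a,y)>0$.
\item The functions $\mu(\cdot,y)$ and $w(\cdot,y)$ are strictly decreasing and
 log-convex.
\end{enumerate}
\end{lemma}

These facts are essentially known. Part (iii) says that the value function inherits
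nonincreasing absolute risk aversion (cf.\ \citealp{neave}). The lemma is silent on
how $g$ varies with $y$, because high income raises both current resources and
expected future resources.

\section{Efficient Allocations}\label{s:eff}

We first prove that self-insurance is efficient when the desire to save increases
with income on the relevant range of wealth. We then prove a converse.

\begin{definition}
An interval $A$, of the form $[0,\bar a]$ or $[0,\infty)$, is \emph{ordered} if
for every $a\in A$ the function $g(a,\cdot)$ takes values in $A$, and both
$g(a,\cdot)$ and $m(a,\cdot)$ are nondecreasing.
\end{definition}

\subsection{Gains over Self-Insurance}

Fix an allocation. For a history $h=h^t$, let $U(h)$ be the expected utility of a
truthful agent from date $t$ on, averaged over $\omega$. Let $(a_t,y_t)$ be the
state that self-insurance would have reached after $h$. Define the \emph{gain}
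\begin{equation}\label{e:gain}
 G(h):=\frac{U(h)-V(a_t,y_t)}{\mu(a_t,y_t)} .
\end{equation}
An agent with income $y$ who saves $b$ evaluates future gains with the weighted
probabilities
\begin{equation}\label{e:Q}
 Q(dz\mid b,y):=\frac{\mu(b,z)f(z\mid y)}{w(b,y)}\,\nu(dz),
\end{equation}
which are defined whenever $w(b,y)<\infty$.

\begin{lemma}\label{l:Q}
Let $A$ be ordered, and let $b\le b'$ lie in $A$. Then $\mu(b',z)/\mu(b,z)$ is
nondecreasing in $z$. Hence, if $y\le y'$ and $w(b,y)<\infty$, the distribution
$Q(\cdot\mid b',y')$ first-order stochastically dominates $Q(\cdot\mid b,y)$.
\end{lemma}

The first claim says that higher income makes the agent less averse to risks in his
wealth. The second says that an agent with more wealth and income is also more
optimistic under the weighted probabilities. He can therefore match the weighted
probabilities of a poorer agent by underreporting. This leads to the main
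restriction that incentives impose.

\begin{lemma}\label{l:mono}
Let $A$ be ordered and $a_0\in A$. In every incentive-compatible allocation,
$G(h^{t-1},y)$ is nondecreasing in $y$ for every $t\ge0$ and every $h^{t-1}$.
\end{lemma}

The proof shows that a high type can secure the gain of a low type. He imitates the
low type and hides the difference between their self-insurance wealth levels. This
stock is nonnegative because $g$ is monotone. He always consumes more than the type
he reports, so by \eqref{e:niara} each departure from self-insurance is worth at
least as much to him. Underreporting aligns the two types' weighted probabilities.
Leaving at random when the low type is at the borrowing limit aligns their discount
factors.

\subsection{The Characterization}

The agent values gains with weights that favor low incomes, while the planner pays
for them at the true probabilities. Gains that increase with income thus cost at
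least as much as they are worth.

\begin{proposition}\label{p:suff}
Let $A$ be ordered. At every initial condition with $a_0\in A$, self-insurance is
efficient, and every efficient allocation equals it almost surely.
\end{proposition}

Conversely, if the agents with high marginal utility are the ones who save most, the
planner can use saving to identify them.

\begin{proposition}\label{p:sub}
Let $(a_0,\pi)$ be an initial condition with $a_0>0$ and
\[
 \Cov_\pi\big(g(a_0,y),\mu(a_0,y)\big)>0 .
\]
Then self-insurance is not efficient. Welfare is strictly raised by a small linear
subsidy to saving at date $0$, financed by a lump-sum tax.
\end{proposition}

Hidden storage would defeat a tax on saving, but it cannot defeat a subsidy. This is
where the agent's inability to borrow secretly matters.

On the whole half-line, monotonicity of $m$ follows from that of $g$. The two
propositions then combine into our main result.

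\begin{proposition}\label{p:main}
The following statements are equivalent.
\begin{enumerate}
\item Saving $g(a,y)$ is nondecreasing in $y$ for every $a$.
\item At every initial condition, self-insurance is the unique efficient
 allocation, up to null sets.
\item Self-insurance is efficient whenever $a_0>0$ and $\pi$ is uniform on two
 points.
\end{enumerate}
\end{proposition}

With independent shocks, $g$ is a nondecreasing function of $a+y$, so (i) holds.
This gives the conclusion of \citet{ck} in our infinite-horizon setting, whether or
not the borrowing limit binds.

\section{Two Income States}\label{s:two}

Let $Y=\{y_L,y_H\}$ with $y_L<y_H$, as in \citet{huggett}. Monotone likelihood
ratios then mean that serial correlation is nonnegative. Let
\[
 \bar a:=\inf\{a\ge0:\ g(a,y_H)\le a\}\in[0,\infty]
\]
be the wealth at which a high-income agent stops accumulating.

\begin{proposition}\label{p:two}
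Suppose that there are two income states and $\beta R\le1$.
\begin{enumerate}
\item Self-insurance is efficient at every initial condition with $a_0\le\bar a$.
\item If $\beta R=1$, then $\bar a=\infty$. If $\beta R<1$, then $a_t\le\bar a$
 almost surely under every stationary distribution of $(a_t,y_t)$.
\end{enumerate}
\end{proposition}

No bound on persistence is needed. Below $\bar a$, the agent accumulates wealth when
his income is high and runs it down when his income is low, so saving is
automatically monotone.

\section{Constant Relative Risk Aversion}\label{s:crra}

Let $u'(c)=c^{-\gamma}$ with $\gamma>0$, and define
\[
 \Lambda:=(\beta R)^{1/\gamma},\qquad \kappa:=1-\Lambda/R .
\]
Under certainty and without a binding limit, these are the growth factor of
consumption and the marginal propensity to consume. Our assumptions imply
$\kappa>0$. Consider first the process
\begin{equation}\label{e:lin}
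 y_{t+1}=(k+\rho y_t)\,\psi_{t+1},\qquad k\ge0,\quad 0\le\rho<R,\quad k+\rho>0,
\end{equation}
on $Y=(0,\infty)$. The shocks $\psi_t$ are independent and identically distributed
with mean one, and $\log\psi_t$ has a positive log-concave density on $\R$. This
gives monotone likelihood ratios, and it includes lognormal shocks.

\begin{proposition}\label{p:linear}
Let income follow \eqref{e:lin}.
\begin{enumerate}
\item If $\rho\le\Lambda$, self-insurance is efficient at every initial condition.
\item If $\rho>\Lambda$, then for every $\pi$ with positive and finite variance,
 self-insurance is inefficient for all sufficiently large $a_0$.
\end{enumerate}
\end{proposition}

The threshold does not depend on the size of the shocks. For $\beta R=0.98$ and
$\gamma=2$, it is about $0.99$. When $k=0$, shocks are permanent and $\rho$ is the
expected growth factor of income. The inequality $\rho>\Lambda$ is then the growth
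impatience condition of the buffer-stock literature \citep{carroll}.

Persistence that is modest in logarithms can be very large in levels when income is
low. The conclusion for the usual logarithmic specification is therefore different.

\begin{proposition}\label{p:log}
Let $\log y_{t+1}=\rho\log y_t+\xi_{t+1}$, where $0<\rho<1$ and the $\xi_t$ are
independent draws from a nondegenerate normal distribution. Let $\pi$ be the law of
$y_0$ given a previous income $y_{-1}$. For every sufficiently small $y_{-1}>0$,
self-insurance is inefficient for all sufficiently large $a_0$.
\end{proposition}

\section{Conclusion}\label{s:conc}

Hidden income and hidden storage justify the bond economy for a large class of
persistent income processes. The test is whether saving rises with income. It uses
only the policy function that is computed when such a model is solved.

Several questions remain. The necessity in Proposition~\ref{p:main} concerns the
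family of all initial conditions. At a particular one, self-insurance may be
efficient even though saving is not monotone everywhere. We have not found the
efficient allocation in the cases where self-insurance fails. Nor do we know how far
monotone likelihood ratios can be weakened, or what happens when income has separate
persistent and transitory components.

\newpage
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We repeatedly use the fact that a nondecreasing likelihood ratio implies first-order
stochastic dominance. In particular, $H$ is nondecreasing.

\subsection*{The Savings Problem}

Let $\bar V(x)$ be the supremum of utility over deterministic consumption plans with
present value at most $x>0$. It is finite and concave. The agent can ignore his
future income, and Jensen's inequality gives an upper bound, so
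\begin{equation}\label{a:Vbar}
 \bar V(a+y)\le V(a,y)\le\bar V(a+H(y)).
\end{equation}
Here $V(\cdot,y)$ is defined and concave on all of $(-y,\infty)$.

Let $V_n$ be the value of the $n$-period problem. Then $V_n\to V$. To see this, note
that every plan has $c_t\le x_t:=R^t(a+\sum_{s\le t}R^{-s}y_s)$. Since
$\E x_t\le R^t(a+H(y))$, Jensen's inequality and the growth condition on $u$ give
$\sum_t\beta^t\E[u(x_t)^+]<\infty$. Truncating any plan shows that
$\liminf V_n\ge V$. For the converse, take $n$-period optimal plans along a
subsequence that attains $\limsup V_n$, and extend them by consuming income. They are
bounded in expected present value. By Koml\'os's theorem, the Ces\`aro means of a
further subsequence converge almost surely to a feasible plan. Apply concavity and
Fatou's lemma to its first $j$ periods, bound the remaining periods by
$u(x_t)^+$, and let $j\to\infty$. The limit plan has utility at least
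$\limsup V_n$.

Thus an optimal plan exists, and its utility series converges absolutely. By the
principle of optimality it is generated by $g$, and
\begin{equation}\label{a:tv}
 \beta^n\,\E[V(a_n,y_n)]\to0
\end{equation}
from every state. Consumption is positive because $u'(0+)=\infty$. The envelope
theorem for concave problems gives $V_a=\mu$, and monotone convergence of difference
quotients gives $W_b=w$. This is finite for $b>0$. The first-order condition is
\eqref{e:euler}. If $0\in Y$, then $w(0,y)=\infty$ and $g>0$, so the pair $(0,0)$ is
never reached.

We write $C_n,\mu_n,w_n$ for the $n$-period counterparts of $C,\mu,w$. Derivatives of
concave functions converge wherever the limit is differentiable, so $\mu_n\to\mu$ and
$C_n\to C$.

\subsection*{Proof of Lemma~\ref{l:si}}

\begin{proof}[Proof of parts (i) and (iii)]
Fix $y$. For $\ell\in\R$, let $I(\ell)$ solve $u'(I)=e^{-\ell}$. Let $B_n(\ell)$ be
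the solution $b\ge0$ of $\beta Rw_n(b,y)=e^{-\ell}$, or $0$ if there is none. The
first-order condition says that $\ell=-\log\mu_{n+1}(a,y)$ solves
\begin{equation}\label{a:inv}
 a+y=I(\ell)+B_n(\ell)/R .
\end{equation}
Suppose that each $\mu_n(\cdot,z)$ is log-convex and strictly decreasing to zero, as
is true of $\mu_1(a,z)=u'(a+z)$. By H\"older's inequality, $w_n(\cdot,y)$ has the same
properties. Then $I$ is convex and strictly increasing, and $B_n$ is convex and
nondecreasing. By \eqref{a:inv}, $\ell$ is concave in $a$ and strictly increasing to
infinity. This completes the induction.

Log-convexity passes to the limit $\mu$, and hence to $w$. Both are strictly
decreasing, because $V(\cdot,y)$ is strictly concave. Equation \eqref{a:inv} with $w$
in place of $w_n$ shows that $C$ and $g$ are continuous and nondecreasing in $a$.
Finally, $m=\beta Rw(0,y)/u'(a+y)$ where $g=0$, and $m=1$ elsewhere. So $m$ is
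nondecreasing in $a$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Suppose that $w$ is nonincreasing in $y$. Let $y<y'$, and suppose toward a
contradiction that $C(a,y')\le C(a,y)$. Then $g(a,y')>g(a,y)\ge0$, so
\[
 \mu(a,y')=\beta Rw(g(a,y'),y')<\beta Rw(g(a,y),y)\le\mu(a,y),
\]
which is a contradiction. The same argument shows that if $w_n$ is nonincreasing in
$y$, then so is $\mu_{n+1}$, and hence so is $w_{n+1}$. By induction and passage to the
limit, $\mu$ and $w$ are indeed nonincreasing in $y$.

For $a>0$, concavity and \eqref{a:Vbar} give
$\mu(a,y)\le(2/a)[\bar V(a+H(y))-\bar V(a/2)]$. The left side is decreasing in $y$
and the right side is nondecreasing. So $\mu(a,\cdot)$ is bounded.
\end{proof}

\subsection*{Proof of Lemma~\ref{l:Q}}

For a state $(a,y)$ and $a\le b$ in $A$, define
\[
 J(a,b,y):=\frac{V(b,y)-V(a,y)}{\mu(a,y)},\qquad
 J_*(a,b,y):=\inf_{y'\ge y}J(a,b,y').
\]
Then $0\le J_*\le J$, and $J_*$ is nondecreasing in $y$.

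\emph{Step 1: $J=J_*$.} Fix $y'\ge y$. Let $(x,g)$, $(x_b,g_b)$, and $(x',g')$ be
optimal consumption and saving at $(a,y)$, $(b,y)$, and $(a,y')$, respectively. Put
$m:=m(a,y)$ and $m':=m(a,y')$. By Lemma~\ref{l:si} and because $A$ is ordered,
\[
 x_b\ge x,\qquad g_b\ge g,\qquad x'\ge x,\qquad g'\ge g,\qquad m'\ge m .
\]
The Bellman equation gives
\begin{equation}\label{a:J}
 J(a,b,y)=\frac{u(x_b)-u(x)}{u'(x)}+\frac mR\int J(g,g_b,z)\,Q(dz\mid g,y).
\end{equation}
At $(b,y')$, it is feasible to consume $x'+x_b-x$ and to save $g'+g_b-g$. Therefore
\begin{align*}
 J(a,b,y')&\ge\frac{u(x'+x_b-x)-u(x')}{u'(x')}
   +\frac{m'}R\,\frac{W(g'+g_b-g,y')-W(g',y')}{w(g',y')}\\
 &\ge\frac{u(x_b)-u(x)}{u'(x)}+\frac mR\,\frac{W(g_b,y')-W(g,y')}{w(g,y')}\\
 &=\frac{u(x_b)-u(x)}{u'(x)}+\frac mR\int J(g,g_b,z)\,Q(dz\mid g,y')\\
 &\ge\frac{u(x_b)-u(x)}{u'(x)}+\frac mR\int J_*(g,g_b,z)\,Q(dz\mid g,y).
\end{align*}
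The second line uses \eqref{e:niara} and its analog for $W(\cdot,y')$, which holds by
Lemma~\ref{l:si}(iii). Note that $w(g,y')\le w(g,y)<\infty$. The last line uses
$J\ge J_*$ and the monotonicity of $J_*$. The two measures in it have the same saving
level $g$, so their likelihood ratio is proportional to $f(z\mid y')/f(z\mid y)$.

Take the infimum over $y'$ and subtract from \eqref{a:J}. The function
$e:=\mu\,(J-J_*)$ satisfies
\[
 e(a,b,y)\le\beta\,\E[e(g,g_b,z)\mid y],\qquad 0\le e(a,b,y)\le V(b,y)-V(a,y).
\]
Since $g,g_b\in A$, we can iterate. If $a_n$ and $b_n$ are the optimal wealth paths
from $(a,y)$ and $(b,y)$, then
\[
 e(a,b,y)\le\beta^n\,\E[V(b_n,y_n)-V(a_n,y_n)] .
\]
The right side tends to zero by \eqref{a:tv}. So $J=J_*$, and $J$ is nondecreasing in
income.

\emph{Step 2: Marginal utilities.} Fix $y<y'$ and $b\in A$. For $a<b$, let
\[
 r(a):=\frac{V(b,y')-V(a,y')}{V(b,y)-V(a,y)} .
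\]
Step 1 says that $r(a)\ge\mu(a,y')/\mu(a,y)$. Hence
\[
 r'(a)=\frac{r(a)\mu(a,y)-\mu(a,y')}{V(b,y)-V(a,y)}\ge0,
\]
and so
\[
 \frac{\mu(a,y')}{\mu(a,y)}\le r(a)\le r(b-)=\frac{\mu(b,y')}{\mu(b,y)} .
\]
Rearranging gives the first claim. The likelihood ratio of $Q(\cdot\mid b',y')$ to
$Q(\cdot\mid b,y)$ is then a product of two positive nondecreasing functions, which
gives the second.\qed

\subsection*{Proof of Lemma~\ref{l:mono}}

Define the flow gain
\begin{equation}\label{a:delta}
 \delta(h^t):=\frac{\E_\omega u(c_t(h^t,\omega))-u(c^*_t)}{u'(c_t^*)} .
\end{equation}
Fix $y<y'$. The histories $h:=(h^{t-1},y)$ and $h':=(h^{t-1},y')$ have the same
self-insurance wealth $a\in A$. We construct a deviation at $h'$.

\emph{Step 1: The deviation.} For $n\ge t$, let $(a'_n,y'_n)$ be the self-insurance
state along the agent's true history, and let $(\hat a_n,\hat y_n)$ be the state along
his reported history $\hat h^n$. Primes and hats on $C_n,\mu_n,m_n$ denote, in this
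proof only, the values of $C,\mu,m$ at these two states. The agent reports
$\hat y_t=y$. While he stays, we maintain
\begin{equation}\label{a:order}
 \hat a_n\le a_n',\qquad \hat y_n\le y_n' .
\end{equation}
Both wealth levels lie in $A$. So \eqref{a:order} implies
$\hat a_{n+1}\le a'_{n+1}$, $\hat C_n\le C'_n$, and $\hat m_n\le m'_n$. At date $n$ he
acts as follows.
\begin{enumerate}
\item He carries the hidden stock $s_{n+1}:=a'_{n+1}-\hat a_{n+1}\ge0$.
\item He leaves with probability $1-\hat m_n/m'_n$, and then self-insures.
\item If he stays and draws income $z$, he reports $\hat z\le z$. The report is drawn
 from a kernel that carries $Q(\cdot\mid a'_{n+1},y'_n)$ to
 $Q(\cdot\mid\hat a_{n+1},\hat y_n)$.
\end{enumerate}
By Lemma~\ref{l:Q}, the quantile coupling provides such a kernel, measurably in the
states. The inequality $\hat z\le z$ also holds almost surely under the true law of
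$z$, which is equivalent to $Q(\cdot\mid a'_{n+1},y'_n)$. So \eqref{a:order} is
preserved.

Let $\alpha_n$ be the indicator that he has not left before date $n$. If
$\alpha_n=1$, then by \eqref{e:dev} he consumes
$c_n(\hat h^n,\omega)+C'_n-\hat C_n\ge0$. He leaves only if $\hat m_n<1$. In that case
$\hat a_{n+1}=0$ by \eqref{e:euler}, so he leaves with the stock $a'_{n+1}$ and
consumes $C'$ from then on. By \eqref{e:niara}, his utility at any date $n\ge t$,
averaged over $\omega$, is at least
\begin{equation}\label{a:flow}
 u(C'_n)+\alpha_n\,\mu'_n\,\delta(\hat h^n).
\end{equation}

\emph{Step 2: The weights agree.} We claim that for every $n\ge t$ and every
measurable $F\ge0$,
\begin{equation}\label{a:weights}
 \frac{\E[\alpha_n\mu'_nF(\hat h^n)]}{\mu(a,y')}
 =\frac{\E[\mu(a_n,y_n)F(h^n)\mid h]}{\mu(a,y)} .
\end{equation}
The left side refers to the deviation from $h'$, and the right side to truthful play
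from $h$. For $n=t$, both sides equal $F(h)$. Given a function $F$ of date-$(n+1)$
histories, let
\[
 \tilde F(h^n):=\frac{m(a_n,y_n)}{\beta R}\int F(h^n,z)\,Q(dz\mid a_{n+1},y_n).
\]
Under truthful play, the date-$n$ conditional expectation of
$\mu(a_{n+1},y_{n+1})F(h^{n+1})$ is $\mu(a_n,y_n)\tilde F(h^n)$. Under the deviation,
that of $\alpha_{n+1}\mu'_{n+1}F(\hat h^{n+1})$ is
\[
 \alpha_n\frac{\hat m_n}{m'_n}\,w(a'_{n+1},y'_n)
 \int F(\hat h^n,\hat z)\,Q(d\hat z\mid\hat a_{n+1},\hat y_n)
 =\alpha_n\mu'_n\tilde F(\hat h^n).
\]
So \eqref{a:weights} follows by induction.

\emph{Step 3: The payoff.} We have
\[
 U(h)-V(a,y)=\sum_{n\ge t}\beta^{n-t}\,\E[\mu(a_n,y_n)\delta(h^n)\mid h],
\]
and the series remains finite when $\delta$ is replaced by $|\delta|$. Sum
\eqref{a:flow} over $n$, and apply \eqref{a:weights} to the positive and negative parts
of $\delta$. The deviation yields at least $V(a,y')+\mu(a,y')G(h)$. By incentive
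compatibility this is at most $U(h')$, so $G(h)\le G(h')$.\qed

\subsection*{Proof of Proposition~\ref{p:suff}}

Take a feasible, incentive-compatible allocation that differs from $c^*$ with positive
probability. We show that it gives strictly lower ex ante utility.

\emph{Step 1: A recursive bound.} By \eqref{e:gain}, \eqref{e:Q}, and \eqref{a:delta},
\[
 G(h^t)=\delta(h^t)+\frac{m(a_t,y_t)}R\int G(h^t,z)\,Q(dz\mid a_{t+1},y_t).
\]
If $m(a_t,y_t)<1$, then $a_{t+1}=0$. The option to leave gives
$\E[U(h^t,z)\mid y_t]\ge W(0,y_t)$, so the integral is nonnegative. In all cases,
therefore, replacing $m$ by $1$ gives an upper bound. Next, $\mu$ is decreasing in
income, so the true law of $z$ dominates $Q(\cdot\mid a_{t+1},y_t)$. By
Lemma~\ref{l:mono},
\begin{equation}\label{a:rec}
 G(h^t)\le\delta(h^t)+R^{-1}\,\E[G(h^t,z)\mid y_t].
\end{equation}

\emph{Step 2: A terminal bound.} Let
$K_n:=\E[\sum_{t\ge n}R^{n-t}c_t\mid h^n]$. By Jensen's inequality, \eqref{a:Vbar},
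and the concavity of $V$,
\[
 U(h^n)\le\bar V(K_n)\le V(K_n,y_n)\le V(a_n,y_n)+\mu(a_n,y_n)(K_n-a_n).
\]
Thus $G(h^n)\le K_n-a_n$. In particular, the positive part of $G(h^n)$ is integrable.
By \eqref{e:feas}, $R^{-n}\E K_n\to0$.

\emph{Step 3: The mean gain is negative.} Let
$\ell_t:=\E_\omega c_t-c_t^*-\delta(h^t)$. By strict concavity, $\ell_t\ge0$, and
$\E\ell_t>0$ for some $t$. Iterating \eqref{a:rec} and using Step 2 gives
\[
 \E G(y_0)\le\E\Big[\sum_{t<n}R^{-t}(c_t-c_t^*-\ell_t)+R^{-n}(K_n-a_n)\Big].
\]
The self-insurance budget constraint is
$\sum_{t<n}R^{-t}c_t^*+R^{-n}a_n=a_0+\sum_{t<n}R^{-t}y_t$. Substitute it, let
$n\to\infty$, and use \eqref{e:feas}. We obtain
\[
 \E G(y_0)\le-\sum_{t\ge0}R^{-t}\,\E\ell_t<0 .
\]

\emph{Step 4: Welfare.} The change in ex ante utility is
$\E[\mu(a_0,y_0)G(y_0)]$. If $G\le0$ at all initial incomes, this is negative by
Step 3. Otherwise let $\bar\mu:=\sup\{\mu(a_0,y):G(y)>0\}$. The function $G$ is
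nondecreasing and somewhere negative, and $\mu(a_0,\cdot)$ is decreasing. Hence
$0<\bar\mu<\infty$ and $\mu G\le\bar\mu G$ pointwise. So
$\E[\mu G]\le\bar\mu\,\E G<0$.\qed

\subsection*{Proof of Proposition~\ref{p:sub}}

Write $g,\mu,C$ for the functions of $y$ at wealth $a_0$. The first is integrable, since
$g\le R(a_0+H)$. The second is bounded, by Lemma~\ref{l:si}(ii). By hypothesis we can
choose $\bar g>\E g$ with $\E[\mu(g-\bar g)]>0$.

For small $\epsilon>0$, let the planner give the agent $a_0-\epsilon\bar g/R$ and let
him buy any amount $b\ge0$ of date-$1$ wealth at the unit price $(1-\epsilon)/R$. He
self-insures from date $1$ on. His optimal behavior defines an incentive-compatible
allocation, because he can replicate any deviation within this scheme.

Let $b_\epsilon(y)$ be his purchase. By strict concavity, $b_\epsilon\to g$ pointwise as
$\epsilon\downarrow0$. Also $b_\epsilon\le2R(a_0+y)$ for $\epsilon\le1/2$. So
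$\E b_\epsilon\le\bar g$ for small $\epsilon$. The tax then covers the subsidy, and
\eqref{e:feas} holds.

The agent can choose $b=g$. His utility therefore exceeds $V(a_0,y)$ by at least
\[
 u\big(C+\epsilon(g-\bar g)/R\big)-u(C).
\]
Since $\inf_yC>0$, this expression divided by $\epsilon$ is bounded below, uniformly in
$y$ and in small $\epsilon$. By Fatou's lemma, the lower limit of the ex ante gain
divided by $\epsilon$ is at least $\E[\mu(g-\bar g)]/R>0$.\qed

\subsection*{Proof of Proposition~\ref{p:main}}

\begin{proof}[Proof that (i) implies (ii)]
By Proposition~\ref{p:suff}, it suffices to show that $m(a,y)\le m(a,y')$ for $y<y'$.
We may assume that $m(a,y')<1$. Then $g(a,y')=0$, and so $g(a,y)=0$. Let $b>a$ solve
$u'(b+y')=\beta Rw(0,y')$. The first-order condition gives $g(b,y')=0$. By (i),
$g(b,y)=0$, so $\beta Rw(0,y)\le u'(b+y)$. Since $u'$ is log-convex,
\[
 m(a,y)\le\frac{u'(b+y)}{u'(a+y)}\le\frac{u'(b+y')}{u'(a+y')}=m(a,y').\qedhere
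\]
\end{proof}

Statement (iii) is a special case of (ii).

\begin{proof}[Proof that (iii) implies (i)]
Suppose that $g(a,y)>g(a,y')$ for some $y<y'$. By continuity we may take $a>0$. By
Lemma~\ref{l:si}(ii), $\mu(a,y)>\mu(a,y')$. So $g$ and $\mu$ have positive covariance
under the uniform distribution on $\{y,y'\}$, and Proposition~\ref{p:sub} contradicts
(iii).
\end{proof}

\subsection*{Proof of Proposition~\ref{p:two}}

By Lemma~\ref{l:si}(ii) and $f>0$, for each $y$ and $b$,
\begin{equation}\label{a:two}
 \mu(b,y_H)<w(b,y)\le\mu(b,y_L).
\end{equation}

\begin{proof}[Proof of part (i)]
We show that $A:=\{a\ge0:a\le\bar a\}$ is ordered. If $b:=g(a,y_L)>a$, then
\[
 \mu(a,y_L)=\beta Rw(b,y_L)\le\mu(b,y_L)<\mu(a,y_L),
\]
which is impossible. Together with the definition of $\bar a$ and the continuity and
monotonicity of $g(\cdot,y_H)$, this gives
\[
 g(a,y_L)\le a\le g(a,y_H)\le\bar a\qquad\text{for }a\in A .
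\]
It remains to order $m$. If $a\in A$ and $m(a,y_H)<1$, then $g(a,y_H)=0$, so $a=0$ and
$g(0,y_L)=0$. In that case \eqref{a:two} gives $m(0,y_L)\le\beta R\le m(0,y_H)$. Now
apply Proposition~\ref{p:suff}.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\beta R=1$. If $b:=g(a,y_H)\le a$, then
$\mu(a,y_H)\ge w(b,y_H)>\mu(b,y_H)\ge\mu(a,y_H)$, which is impossible. So
$\bar a=\infty$.

Let $\beta R<1$. The argument in part (i) now gives $g(a,y_L)<a$ for all $a>0$. By
continuity, a run of low incomes drives wealth toward zero. If $\bar a>0$, wealth thus
enters $A$ in finitely many steps. If $\bar a=0$, then $y_L>0$ and
$m(0,y_L)\le\beta R<1$. So $g(a,y_L)=0$ for small $a$, and again wealth enters $A$. The
set $\{a\in A\}$ is absorbing and is reached with positive probability from every state.
It therefore carries every stationary distribution.
\end{proof}

\subsection*{Consumption at High Wealth}

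From here on, $u'(c)=c^{-\gamma}$. For a positive random variable $X$, let
$\Phi(X):=(\E X^{-\gamma})^{-1/\gamma}$. This functional is nondecreasing, concave, and
homogeneous of degree one, and $\Phi(X)\le\E X$. Put
\[
 D_n(b,y):=\Phi(C_n(b,z))/\Lambda,
\]
where $z$ has its conditional law given $y$. The Euler equation says that optimal
consumption $x$ and saving $b$ satisfy $x\le D_n(b,y)$, with equality if $b>0$. Since
$D_n$ is nondecreasing in $b$,
\begin{equation}\label{a:max}
 C_{n+1}(a,y)=\max\big\{x\in[0,a+y]:\ x\le D_n(R(a+y-x),y)\big\}.
\end{equation}
The first part of the next lemma is a version of the known asymptotic linearity of
consumption (cf.\ \citealp{matoda}).

\begin{lemma}\label{l:asym}
Let $d(a,y):=C(a,y)-\kappa a$.
\begin{enumerate}
\item We have $\kappa y\le d(a,y)\le\kappa H(y)$, and $d(a,y)\to\kappa H(y)$ as
 $a\to\infty$.
\item If $\int H^2d\pi<\infty$ and $\kappa\sd_\pi(H)>\sd_\pi(y)$, then self-insurance is
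 inefficient at $(a_0,\pi)$ for all large $a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_1:=1$ and $1/\kappa_{n+1}:=1+\Lambda/(R\kappa_n)$, so that
$\kappa_n\to\kappa$. We claim that
\begin{equation}\label{a:bounds}
 \kappa_n(a+y)\le C_n(a,y)\le\kappa_n(a+H(y)).
\end{equation}
This holds for $C_1=a+y$. Assume it for $n$, and let $(x,b)$ be optimal with $n+1$
periods. Then
\[
 \Lambda x\le\kappa_n\big(b+\E[H(z)\mid y]\big)=\kappa_nR\,(a+H(y)-x),
\]
which gives the upper bound. If $b=0$, then $x=a+y$. Otherwise
$\Lambda x\ge\kappa_nb=\kappa_nR(a+y-x)$. This gives the lower bound. Letting
$n\to\infty$ proves the bounds on $d$.

It follows that $g(a,y)=\Lambda a+R(y-d(a,y))\to\infty$ as $a\to\infty$. So for large $a$
the Euler equation reads $\Lambda C=\Phi(\kappa g+d(g,z))$. Using
$v^{-1/\gamma}\ge1+(1-v)/\gamma$ for $v>0$, we get
\[
 R\,(d(a,y)-\kappa y)=\Lambda C-\kappa g
 \ge\frac{\kappa g}\gamma\,
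 \E\Big[1-\Big(1+\frac{d(g,z)}{\kappa g}\Big)^{-\gamma}\,\Big|\,y\Big].
\]
By Fatou's lemma, $\underline d(y):=\liminf_{a\to\infty}d(a,y)$ satisfies
$\underline d(y)\ge\kappa y+R^{-1}\E[\underline d(z)\mid y]$. Since $\underline d\ge0$,
iteration gives $\underline d\ge\kappa H$. This proves (i).

For (ii), part (i) shows that as $a\to\infty$,
\[
 g(a,y)-\Lambda a\to R(y-\kappa H(y)),\qquad
 a\big[1-(\kappa a)^\gamma\mu(a,y)\big]\to\gamma H(y).
\]
The two expressions are bounded in absolute value by $RH$ and $\gamma H$. By dominated
convergence,
\[
 a(\kappa a)^\gamma\Cov_\pi(g,\mu)\to\gamma R\,\Cov_\pi(\kappa H-y,H)
 \ge\gamma R\,\sd_\pi(H)\big[\kappa\sd_\pi(H)-\sd_\pi(y)\big]>0 .
\]
Now apply Proposition~\ref{p:sub}.
\end{proof}

\subsection*{Proof of Proposition~\ref{p:linear}}

\begin{proof}[Proof of part (i)]
We show by induction that $C_n$ is jointly concave in $(a,y)$ and that $C_n(a,y)-y$ is
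nonincreasing in $y$. Both hold for $C_1=a+y$. Assume that they hold for $n$.

The concavity step is in the spirit of \citet{carrollkimball}. Next period's income is
affine in $y$ for each $\psi$, so $D_n$ is jointly concave. The constraints in
\eqref{a:max} then define a convex set of triples $(x,a,y)$, and $C_{n+1}$ is concave.

For the second property, fix $b>0$ and $y<y'$. Let
\[
 z:=(k+\rho y)\psi,\qquad \lambda:=\frac{\rho(y'-y)}{k+\rho y},\qquad X:=C_n(b,z).
\]
Next period's income from $y'$ is $(1+\lambda)z$, and by hypothesis
$C_n(b,(1+\lambda)z)\le X+\lambda z$. The variable $X$ is nondecreasing in $z$. So is
$z/X$, because $C_n(b,\cdot)$ is concave and positive. Moreover, $z/X$ is bounded by
\eqref{a:bounds}. Therefore
\begin{align*}
 \Phi(X+\lambda z)-\Phi(X)
 &\le\lambda\,\Phi(X)\,\frac{\E[X^{-\gamma}\,z/X]}{\E[X^{-\gamma}]}\\
 &\le\lambda\,\E[X]\,\E[z/X]\ \le\ \lambda\,\E z\ =\ \rho\,(y'-y).
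\end{align*}
The first inequality is the concavity of $\Phi$. The other two use $\Phi(X)\le\E X$ and
Chebyshev's covariance inequality. Since $\rho\le\Lambda$, we conclude that
\[
 D_n(b,y')\le D_n(b,y)+y'-y .
\]
This extends to $b=0$ by monotone convergence.

Let $(x',b)$ be optimal at $(a,y')$ with $n+1$ periods, and put $x:=x'-(y'-y)$. Then
$b=R(a+y-x)$ and $x\le D_n(b,y)$. So $C_{n+1}(a,y)\ge x$, by \eqref{a:max} if $x\ge0$ and
trivially otherwise. This completes the induction.

In the limit, $g=R(a+y-C)$ is nondecreasing in $y$, and Proposition~\ref{p:main} applies.
\end{proof}

\begin{proof}[Proof of part (ii)]
Here $H$ is affine with slope $R/(R-\rho)$. Hence
\[
 \kappa\sd_\pi(H)=\frac{R-\Lambda}{R-\rho}\,\sd_\pi(y)>\sd_\pi(y),
\]
and Lemma~\ref{l:asym}(ii) applies.
\end{proof}

\subsection*{Proof of Proposition~\ref{p:log}}

The Gaussian kernel has monotone likelihood ratios. We have
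$H(y)=\sum_{j\ge0}R^{-j}k_jy^{\rho^j}$, where the constants
$k_j:=\prod_{i<j}\E e^{\rho^i\xi}$ are positive and bounded. So $H$ is at most a constant
multiple of $1+y$, and $\int H^2d\pi<\infty$.

All terms of the series are nondecreasing in $y$, so they are nonnegatively correlated.
Under $\pi$, income is $y=y_{-1}^{\rho}e^{\xi}$. Therefore
\[
 \sd_\pi(H)\ge\frac{k_1}R\,\sd_\pi(y^\rho)=\frac{k_1}R\,y_{-1}^{\rho^2}\,\sd(e^{\rho\xi}),
 \qquad \sd_\pi(y)=y_{-1}^{\rho}\,\sd(e^{\xi}).
\]
Since $\rho^2<\rho$, the ratio $\sd_\pi(H)/\sd_\pi(y)$ tends to infinity as
$y_{-1}\downarrow0$. Lemma~\ref{l:asym}(ii) completes the proof.\qed

\end{document}
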